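\documentclass[preprint,12pt,sort&compress,numbers]{elsarticle}

\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\def\L{\mathscr{L}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\begin{frontmatter}

\title{Hankel minors and infinitely log-convex sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Wang and Zhu that the operator
$(a_k)\mapsto(a_ka_{k+2}-a_{k+1}^2)$ preserves the total positivity of Hankel
matrices, so that Stieltjes moment sequences are infinitely log-convex. We work
from the definition and write each minor of the new Hankel matrix as a sum of
squares. We need no representing measure, no criterion for total positivity and
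no passage to a limit. One identity covers the degenerate and the nondegenerate
case, and it applies equally to other nonlinear transformations.
\end{abstract}

\end{frontmatter}

\section{Introduction}

For a real sequence $\alpha=(a_k)_{k\ge 0}$, let $\L(\alpha)=(c_k)_{k\ge 0}$ be
given by
$$c_k=a_ka_{k+2}-a_{k+1}^2.$$
A nonnegative sequence $\alpha$ is {\it log-convex} when $\L(\alpha)$ has no
negative term. Following Chen and Xia~\cite{CX11}, it is {\it infinitely
log-convex} when none of $\L(\alpha),\L^2(\alpha),\ldots$ has a negative term.

A real matrix without negative minors is {\it totally positive} ({\it TP} for
short). By a {\it Stieltjes moment} ({\it SM} for short) sequence we mean, as
in~\cite{WZ16}, a sequence $\alpha$ whose {\it Hankel matrix}
$H(\alpha)=[a_{i+j}]_{i,j\ge 0}$ is TP. Put
$\overline{\alpha}=(a_{k+1})_{k\ge 0}$. By classical theorems, the SM property
is equivalent to each of the following conditions
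(see \cite{ST43,Pin10,FJS17}).
\begin{itemize}
  \item[\rm (A)] $H(\alpha)$ and $H(\overline{\alpha})$ are positive
  semidefinite.
  \item[\rm (B)] There is a nonnegative measure $\mu$ on $[0,+\infty)$ with
  $a_k=\int x^k\,d\mu(x)$ for all $k\ge0$.
\end{itemize}
Here an infinite matrix is positive (semi)definite if all its finite principal
submatrices are. We call an SM sequence {\it nondegenerate} if both matrices in
(A) are positive definite.

Wang and Zhu~\cite{WZ16} proved that $\L$ maps SM sequences to SM sequences, and
deduced that all such sequences are infinitely log-convex. This is a counterpart
of Br\"and\'en's theorem~\cite{Bra11} on infinite log-concavity. Their proof,
which is written for nondegenerate sequences, locates $H(\L(\alpha))$ inside the
second compound of $H(\alpha)$. That controls the principal minors, and the
others are left to criterion (A). The usual proof of (A) rests in turn on
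Fekete's theorem on contiguous minors, with a perturbation argument in the
degenerate case. Zhu~\cite{Zhu19} later extended the result to two more general
nonlinear operators. Fallat, Gupta and Johnson~\cite[Theorem C]{FGJ24}, who also
invoke the criterion, treated contiguous minors of every order in a Hankel
matrix with positive minors.

The shortest argument previously known to us uses the case of order two of
Heine's formula \cite[\S 2.2]{Sze75},
\begin{equation}\label{heine}
c_k=\frac12\iint (x-y)^2(xy)^k\,d\mu(x)\,d\mu(y).
\end{equation}
This shows at once that $\L$ preserves (B). To obtain the theorem about minors,
however, one must first solve the Stieltjes moment problem to produce $\mu$, and
afterwards pass from the new measure back to minors. Our observation is that the
first step can be dropped. The polynomials that occur in the second step are
squares multiplied by polynomials with nonnegative coefficients, and for these
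one line of linear algebra does the work of the measure.

The ingredients are classical. We replace the integral by a linear functional,
as in the umbral calculus~\cite{RT94}, and use formal versions of \eqref{heine}
and of Andr\'eief's identity~\cite{And86}. We also use the fact that Schur
polynomials have nonnegative coefficients. Grussler and Damm~\cite{GD26} recently
applied Schur polynomials to Hankel matrices for a related purpose, namely to
reduce arbitrary minors to minors with consecutive rows.

In \S 2 we prove the theorem, assuming only elementary linear algebra. In \S 3
we apply the same argument to other transformations and obtain criterion (A) as a
by-product. In \S 4 we show that no subtraction-free formula in the minors of
$H(\alpha)$ can replace the squares, and we state a question.

\section{Infinite log-convexity}

This section contains the whole proof. We begin with two short lemmas.

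Given $\alpha$ and variables $x_1,\ldots,x_n$, let $E$ be the linear functional
on $\mathbb{R}[x_1,\ldots,x_n]$ defined by
$$E(x_1^{k_1}\cdots x_n^{k_n})=a_{k_1}\cdots a_{k_n},
\qquad k_1,\ldots,k_n\ge0.$$

\begin{lem}\label{square}
Let $\alpha$ be an SM sequence, let $f,g\in\mathbb{R}[x_1,\ldots,x_n]$, and
suppose that $g$ has nonnegative coefficients. Then $E(f^2g)\ge 0$. The
inequality is strict if $\alpha$ is nondegenerate and $f,g\ne0$.
\end{lem}

\begin{proof}
By linearity we may take $g=x_1^{m_1}\cdots x_n^{m_n}$. Choose $d\ge\deg f$ and
put $A_p=[a_{m_p+i+j}]_{0\le i,j\le d}$. This is a symmetric submatrix of
$H(\alpha)$. Its principal minors are nonnegative, so it is positive
semidefinite, say $A_p=B_p^TB_p$ with $B_p$ real and square. Let $v$ be the
coefficient vector of $f$, indexed by $\{0,\ldots,d\}^n$. In terms of Kronecker
products,
$$E(f^2g)=v^T(A_1\otimes\cdots\otimes A_n)v
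=\|(B_1\otimes\cdots\otimes B_n)v\|^2\ge 0.$$
If $\alpha$ is nondegenerate, then each $A_p$ is positive definite, being a
principal submatrix of $H(\alpha)$ or of $H(\overline{\alpha})$. Hence
$B_1\otimes\cdots\otimes B_n$ is invertible, and the norm is positive for
$v\ne0$.
\end{proof}

For integers $0\le i_1<\cdots<i_r$, write $I=(i_1,\ldots,i_r)$ and
$$V_I(z_1,\ldots,z_r)=\det[z_p^{i_s}]_{1\le p,s\le r},\qquad
\Delta(z_1,\ldots,z_r)=\prod_{p<s}(z_s-z_p).$$
The quotient $V_I/\Delta$ is a Schur polynomial, so the next lemma is
standard~\cite[Chapter I]{Mac95}. We include the usual branching argument for
completeness.

\begin{lem}\label{schur}
We have $V_I=\Delta S_I$, where $S_I$ is a nonzero polynomial with nonnegative
coefficients.
\end{lem}

\begin{proof}
The case $r=1$ is clear. Let $r>1$. For $s=r-1,\ldots,1$ in turn, subtract
$z_1^{i_{s+1}-i_s}$ times column $s$ from column $s+1$. The $(p,s+1)$ entry
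becomes
$$(z_p-z_1)\sum_{i_s\le k<i_{s+1}}z_1^{i_{s+1}-1-k}z_p^k,$$
so the first row becomes $(z_1^{i_1},0,\ldots,0)$. Expanding along this row and
using linearity in the columns, we get
$$V_I(z_1,\ldots,z_r)=\prod_{p=2}^r(z_p-z_1)\cdot
\sum_K z_1^{e_K}V_K(z_2,\ldots,z_r)$$
with integers $e_K\ge0$, where $K=(k_1,\ldots,k_{r-1})$ runs over all tuples with
$i_s\le k_s<i_{s+1}$. Such tuples exist and are strictly increasing, so the lemma
follows by induction on $r$.
\end{proof}

\begin{thm}[Wang and Zhu~\cite{WZ16}]\label{main}
If $\alpha$ is an SM sequence, then $\L(\alpha)$ is an SM sequence and $\alpha$
is infinitely log-convex. If $\alpha$ is also nondegenerate, then every
$\L^m(\alpha)$, $m\ge1$, is nondegenerate and has positive terms.
\end{thm}

\begin{proof}
Consider the minor of $H(\L(\alpha))$ with rows $I=(i_1,\ldots,i_r)$ and columns
$J=(j_1,\ldots,j_r)$. Let $E$ act on polynomials in the $2r$ variables
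$x_1,y_1,\ldots,x_r,y_r$, and put
$$z_p=x_py_p,\qquad w=(x_1-y_1)\cdots(x_r-y_r).$$
Since $(x-y)^2(xy)^k=x^{k+2}y^k-2x^{k+1}y^{k+1}+x^ky^{k+2}$, we have
\begin{equation}\label{product}
E(w^2z_1^{k_1}\cdots z_r^{k_r})=2^rc_{k_1}\cdots c_{k_r}.
\end{equation}
Expanding the determinants $V_I$ and $V_J$ in $z_1,\ldots,z_r$ therefore gives
$$E(w^2V_IV_J)
=2^r\sum_{\sigma,\tau\in\mathfrak{S}_r}\sgn(\sigma\tau)
\prod_{p=1}^rc_{i_{\sigma(p)}+j_{\tau(p)}}.$$
For each $\sigma$, the sum over $\tau$ equals $\det[c_{i_p+j_s}]$. Thus by
Lemma~\ref{schur},
\begin{equation}\label{key}
2^r\,r!\,\det[c_{i_p+j_s}]_{1\le p,s\le r}=E\big((w\Delta)^2S_IS_J\big).
\end{equation}
As polynomials in the $x_p$ and $y_p$, both $f=w\Delta$ and $g=S_IS_J$ are
nonzero, and $g$ has nonnegative coefficients. So the minor is nonnegative by
Lemma~\ref{square}, and $\L(\alpha)$ is SM. If $\alpha$ is nondegenerate, then
the same lemma shows that all minors of $H(\L(\alpha))$ are positive, so
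$\L(\alpha)$ is nondegenerate and has positive terms. The remaining assertions
follow by iteration, because the terms of an SM sequence are minors of order one.
\end{proof}

\begin{exm}
For $I=(0,1)$ and $J=(0,2)$ we have $S_I=1$ and $S_J=z_1+z_2$, and \eqref{key}
reads
$$8(c_0c_3-c_1c_2)=E\big(w^2(z_2-z_1)^2(z_1+z_2)\big).$$
\end{exm}

Strict positivity can fail for degenerate sequences: $(1,1,1,\ldots)$ is SM and
is sent to zero by $\L$. As noted in~\cite{WZ16}, the theorem applies to the
Bell, Catalan, central Delannoy and large Schr\"oder numbers, which are SM
by~\cite{LMW16}.

\section{Nonlinear transformations}

In this section we note how little the proof depends on the particular
polynomials $x-y$ and $xy$. The results below also follow from (B); the point is
that they too need no measure.

\begin{thm}\label{general}
Let $h,u\in\mathbb{R}[x_1,\ldots,x_n]$, where $u$ has nonnegative coefficients.
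If $\alpha$ is an SM sequence, then so is the sequence $b_k=E(h^2u^k)$, $k\ge0$.
\end{thm}

\begin{proof}
Take $r$ disjoint copies of the set of variables. Let $h_p$ and $z_p$ be $h$ and
$u$ written in the $p$th copy, and put $w=h_1\cdots h_r$. In place of
\eqref{product} we have
$E(w^2z_1^{k_1}\cdots z_r^{k_r})=b_{k_1}\cdots b_{k_r}$. The expansion that led
to \eqref{key} now yields
$$r!\,\det[b_{i_p+j_s}]_{1\le p,s\le r}=E\big((w\Delta)^2S_IS_J\big).$$
Each $z_p$ has nonnegative coefficients, hence so does $S_IS_J$, and
Lemma~\ref{square} applies.
\end{proof}

The following cases may be compared with \cite{Zhu19} and
\cite[Theorem C]{FGJ24}.

\begin{coro}
Let $\alpha$ be an SM sequence and $m\ge1$. The following sequences, indexed by
$k\ge0$, are SM:
\begin{itemize}
  \item[\rm (i)] $\det[a_{k+i+j}]_{0\le i,j<m}$;
  \item[\rm (ii)] $\sum_{j=0}^{2m}(-1)^j\binom{2m}{j}a_{k+j}a_{k+2m-j}$.
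\end{itemize}
\end{coro}

\begin{proof}
For (i), take $h=\Delta(x_1,\ldots,x_m)=\det[x_p^{s-1}]$ and $u=x_1\cdots x_m$.
Expanding $h^2$ shows that $b_k$ is $m!$ times the given determinant. For (ii),
take $h=(x_1-x_2)^m$ and $u=x_1x_2$.
\end{proof}

\begin{rem}
The SM property entered Lemma~\ref{square} only to make the matrices $A_p$
positive semidefinite, and condition (A) ensures this as well. So
Theorem~\ref{general} holds with (A) as its hypothesis. Taking $n=1$, $h=1$ and
$u=x_1$, we find that (A) implies the total positivity of $H(\alpha)$. Thus the
argument also proves the criterion that is quoted in~\cite{WZ16}.
\end{rem}

\section{Remarks and open problems}

One might hope to shorten the proof further by writing each minor of
$H(\L(\alpha))$ as a polynomial with nonnegative coefficients in the minors of
$H(\alpha)$, as in
$$c_0c_2-c_1^2=a_2\det[a_{i+j}]_{0\le i,j\le2}.$$
The next example rules this out.

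\begin{exm}
Suppose that a sequence is a positive combination of $N$ geometric sequences with
distinct positive ratios. By the Cauchy--Binet formula and Lemma~\ref{schur}, its
Hankel minors of order $r$ are positive for $r\le N$ and zero for $r>N$.

Let $a_k=1+2^k+3^k+t^k$ with $t=5$ or $t=6$. The same minors of $H(\alpha)$ are
positive in both cases, and the others vanish. So a polynomial with nonnegative
coefficients in these minors is positive in both cases or in neither. On the
other hand,
$$c_k=\sum_{\substack{x,y\in\{1,2,3,t\}\\ x<y}}(x-y)^2(xy)^k$$
involves the ratios $2,3,6,t,2t,3t$. These take six values for $t=5$ and five
for $t=6$. Hence every minor of order six of $H(\L(\alpha))$ is positive for
$t=5$ and zero for $t=6$, and cannot be such a polynomial.
\end{exm}

This is an obstacle for the $q$-Stieltjes moment sequences of~\cite{WZ16}, that
is, sequences of polynomials in $q$ whose Hankel minors have nonnegative
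coefficients. Identity \eqref{key} remains valid for them, but a square may have
negative coefficients. Zhu~\cite{Zhu18} gave criteria for the first three
iterates of $\L$ to have nonnegative coefficients. We do not know the answer to
the following question: for a $q$-Stieltjes moment sequence, do all iterates
have nonnegative coefficients?

\end{document}
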